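# Arbitrary dynamics, with arbitrary dependence on diffusion, in delayed neural fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the single-population neural field with distance-dependent connectivity, transmission delays and diffusion introduced by Spek, Kuznetsov and van Gils. The domain, the firing rate and the delays are fixed, and only the radial connectivity profile is chosen. We prove that every flow on every closed manifold occurs, up to an arbitrarily small $C^r$ error, as the slow modulation of a nearly synchronous rhythm on an attracting invariant manifold. One connectivity works for all diffusion coefficients $d\ge d_0$, and the modulation can be prescribed as an arbitrary continuous function of $d$. In particular, the model has chaotic attractors with any number of positive Lyapunov exponents that survive arbitrarily strong diffusion. Increasing diffusion can also turn periodic rhythms into chaos.

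## 1. Introduction

Consider

$$
\partial_tu(t,x)=d\Delta u-\alpha u+\int_\Omega J(|x-y|)\,S\big(u(t-\tau(x,y),y)\big)\,dy,\qquad \tau(x,y)=\tau_0+|x-y|, \tag{1}
$$

with Neumann boundary conditions. The diffusion term models gap junctions. We assume throughout that:

- $\Omega\subset\mathbb R^m$ is a bounded connected Lipschitz domain, and $|\cdot|$ is any norm;
- $\alpha>0$ and $\tau_0\ge0$;
- $S$ is smooth and globally Lipschitz, with $S(0)=S''(0)=0$ and $S'(0)S'''(0)<0$.

Put $R=\operatorname{diam}\Omega$ and $Y=C(\bar\Omega)$. Mild solutions of (1) form a semiflow on $X=C([-\tau_0-R,0];Y)$.

The example studied in [1] has $\Omega=(-1,1)$, a centred logistic function $S$, and a sum of exponentials $J$. That paper asks what gap junctions do to the dynamics. In its simulations, increasing $d$ leaves only stable synchronous oscillations, and the authors hypothesise that this is a general feature of diffusion combined with a delayed reaction.

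### Previous results

Without delays and diffusion, symmetric connectivity gives a Lyapunov functional [2]. With delays, centre manifolds and normal forms are available [3, 4]. They have been applied to Hopf, double Hopf and pitchfork–Hopf points [4, 5], and to Hopf points with diffusion [1] or on a rectangle [6]. Irregular dynamics has been seen numerically in related models [7]. I know of no proof of chaos for (1).

Realisation theorems for vector fields are known for parabolic equations [8], Hopfield networks [9] and delay equations [10, 11]. They choose the nonlinearity, spatially varying coefficients, or a general matrix of weights. For neural fields, the closest result I know is that of Rakotomalala and Zimmer [12]. They prove universal approximation of stationary patterns, and of dynamics over finite time horizons, for layered fields with general connection operators and inputs.

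In (1) the only freedom is one function of one variable. The connectivity is symmetric, homogeneous and isotropic, and there is no input.

### New results

Write $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Theorem 1.** Fix $\Omega,|\cdot|,\alpha,\tau_0,S$ as above, and fix $d_0>0$, $\delta>0$ and an integer $r\ge1$. Let $M$ be a closed manifold. Let $f_s$, $s\in[0,\infty]$, be a continuous family of $C^r$ vector fields on $M$.

Then there are numbers $\omega>1/\delta$, $\kappa\in(0,\delta)$ and $d_*\ge1$, and a nonempty open set $\mathcal J\subset C([0,R])$, with the following property. For every $J\in\mathcal J$ and **every** $d\ge d_0$, equation (1) has a compact invariant $C^r$ manifold $\mathcal N_d\subset X$ such that:

(a) $\mathcal N_d$ is stable and attracts a neighbourhood in $X$ exponentially.

(b) There is a $C^r$ diffeomorphism $(\theta,\xi):\mathcal N_d\to\mathbb T\times M$ in which the flow is

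$$
\dot\theta=\omega+\kappa\,E_1(\theta,\xi),\qquad \dot\xi=\kappa\big(f_{d/d_*}(\xi)+E_2(\theta,\xi)\big),\qquad \|(E_1,E_2)\|_{C^r}<\delta .
$$

(c) Every $\psi\in\mathcal N_d$ is small and nearly synchronous: $0<\|\psi\|<\delta$ and $|\psi(t,x)-\psi(t,x')|\le\delta\|\psi\|$.

The set $\mathcal J$ contains finite sums of decaying exponentials. If $\Omega=(-1,1)$ with the usual distance, one can take $d_*=1$.

So in the model of [1], one can prescribe the modulation $f_d$ at every value of $d$ and realise the whole family with a single kernel.

**Corollary 2.** Let $n\ge1$. Take finitely many disjoint closed intervals in $[0,\infty]$, and label each one *periodic* or *chaotic*. The kernels in Theorem 1 can be chosen so that the following hold for $d\ge d_0$.

- If $d/d_*$ lies in a periodic interval, every orbit on $\mathcal N_d$ converges to one of finitely many periodic orbits. At least $n$ of these are exponentially stable in $X$.
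- If $d/d_*$ lies in a chaotic interval, the flow on $\mathcal N_d$ has positive topological entropy, and every orbit on it has $n$ uniformly expanding directions.

For bounded $S$, strong diffusion makes all solutions nearly uniform in space, by the classical argument of [13]. In this sense the hypothesis of [1] is true. Corollary 2 shows that it cannot be extended to regularity in time.

The theorem has limits. The kernels are large and oscillatory, and are not proposed as physiological. The attractors are local. The flow $f_s$ is always accompanied by the carrier phase $\theta$. The proof needs $d_0>0$.

### Plan

Section 3 realises $f_s$ in a system of identical phase oscillators. Section 4 realises those oscillators as the switching times of a square wave, governed by a cubic amplitude equation in which only the linear coefficients are free. Sections 5 and 6 construct a kernel for which this amplitude equation describes (1) near a resonant multiple Hopf point, uniformly in $d$.

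The use of fast auxiliary variables and ridge functions follows the realisation method for neural networks; compare [9]. Slow manifolds of Allen–Cahn fronts go back to [14, 15]. Chaos in identical phase oscillators was observed in [16].

## 2. Invariant manifolds

Call a compact invariant $C^r$ manifold $\mathcal N$ of a finite-dimensional flow *normally attracting* if there are $a>rb\ge0$ with the following property. The linearised flow is $O(e^{b|t|})$ on $T\mathcal N$ for $t\in\mathbb R$, and is $O(e^{-at})$ on the quotient normal bundle for $t\ge0$.

We use the persistence theorem ([17]; [18, Theorem 4.1]).

> Every map sufficiently $C^r$-close to the time-one map near $\mathcal N$ has a normally attracting invariant manifold $\mathcal N'$ that is $C^r$-close to $\mathcal N$. It is stable, attracts nearby points exponentially, and contains every full orbit that stays in a fixed neighbourhood of $\mathcal N$.

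By the last property, any flow or circle action that commutes with the perturbed map preserves $\mathcal N'$. For compact families, the required closeness can be chosen uniformly.

We also need the graph transform with constants independent of the dimension.

**Lemma 3.** Given $\lambda<1$ and $C_0$, there are $\delta_0>0$ and $C_1$, depending only on $r,\lambda,C_0$, with the following property. Let $E$ be a Euclidean space, $Q$ an orthogonal map of $E$, and $\mathcal B$ the closed unit ball of a Banach space. Let

$$\Phi(x,y)=(Qx+F(x,y),\,G(x,y))$$

map $E\times\mathcal B$ into itself, with continuous derivatives of orders $1,\dots,r+1$ bounded by $C_0$. Suppose that

$$\|G_y\|\le\lambda,\qquad \|F_x\|,\ \|F_y\|,\ \|G_x\|\le\delta_0 .$$

Then $\Phi$ has an invariant graph $y=h(x)$ with $\|h\|_{C^r}\le C_1$. Each application of $\Phi$ multiplies $\|y-h(x)\|$ by at most $\lambda+\delta_0<1$.

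*Proof.* Choose $\delta_0$ with $\lambda':=(\lambda+\delta_0)(1-2\delta_0)^{-r-1}<1$. Let $h:E\to\mathcal B$ be $C^{r+1}$ with $\|Dh\|\le1$. Then $\phi=Q+F(\cdot,h)$ is a diffeomorphism with $\|D\phi^{-1}\|\le(1-2\delta_0)^{-1}$. Define $\tilde h$ by $\tilde h\circ\phi=G(\cdot,h)$. Differentiation gives $\|D\tilde h\|\le1$ and

$$\|D^j\tilde h\|\le\lambda'\|D^jh\|+c_j\qquad(2\le j\le r+1),$$

where $c_j$ depends only on $C_0$ and on bounds for lower derivatives. Hence the iterates of $h=0$ are bounded in $C^{r+1}$.

If $(x',y')=\Phi(x,y)$, comparison with $\Phi(x,h(x))$ gives

$$\|y'-\tilde h(x')\|\le(\lambda+\delta_0)\|y-h(x)\|.$$

So the iterates converge uniformly, and by interpolation in $C^r$. The limit has the stated properties. ∎

The graph is the set of points with a full backward orbit in $E\times\mathcal B$. If $\Phi$ is the time-one map of a semiflow preserving $E\times\mathcal B$, the graph is therefore invariant under that semiflow.

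Suppose a manifold is normally attracting inside a finite-dimensional invariant graph, and its tangential rates are small compared with the attraction to the graph. Then it is normally attracting in the whole space, because the normal linearisation is block triangular.

**Definition.** Let $\mathbb T$ act on a manifold, and let $\mathcal X$ be an equivariant vector field. Let $\Pi$ be a smooth equivariant map from an open set to $\mathbb T\times M$, where $\mathbb T$ acts on the first factor. We say that $\mathcal X$ *realises $f$ via* $(\Pi,\kappa)$ if it has a $\mathbb T$-invariant normally attracting manifold $\mathcal N$, mapped diffeomorphically by $\Pi$ onto $\mathbb T\times M$, with

$$\|\kappa^{-1}\Pi_*(\mathcal X|_{\mathcal N})-(0,f)\|_{C^r}<\delta .$$

By persistence, this property is $C^r$-open in the pair $(\mathcal X,f)$, for equivariant $\mathcal X$.

In Sections 3 and 4, $p:[0,\infty]\to\mathbb C$ is any given continuous injective curve. It will later encode the diffusion coefficient.

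## 3. Phase oscillators

Let $n$ be even, and let $V$ be real with $V(\varphi+\pi)=-V(\varphi)$. On $\mathbb R^{n+1}/2\pi\mathbb Z(1,\dots,1)$ consider

$$
\dot\vartheta_j=\sum_{l=0}^n(-1)^{j+l}V_p(\vartheta_j-\vartheta_l),\qquad V_p(\varphi)=V(\varphi)+c\operatorname{Re}(pe^{i\varphi}). \tag{2}
$$

An element $\theta\in\mathbb T$ acts by subtracting $\theta$ from all phases.

Call a configuration $\vartheta_0^*<\dots<\vartheta_n^*<\vartheta^*_0+\pi$ *generic* if the differences $\vartheta_j^*-\vartheta_l^*$, $j\ne l$, are pairwise distinct modulo $\pi$, and $\sum_j(-1)^je^{i\vartheta_j^*}\ne0$.

**Lemma 4.** There are an even $n$ and a generic $\vartheta^*$ with the following property. For every neighbourhood $\mathcal O$ of the $\mathbb T$-orbit of $\vartheta^*$, there are a trigonometric polynomial $V$, a number $c>0$ and a map $\Pi$ such that, for every $s$, system (2) with $p=p(s)$ realises $f_s$ inside $\mathcal O$ via $(\Pi,1)$.

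*Proof.* **Step 1: a polynomial field.** Embed $M$ in a Euclidean space, with nearest-point projection $\pi_M$. For large $A_0$, the manifold $M$ is normally attracting for all the fields $f_s(\pi_M\xi)-A_0(\xi-\pi_M\xi)$.

Since $p$ is injective, we can approximate these fields near $M$ by $g(\xi,p(s))$, where $g$ is a polynomial in $(\xi,\operatorname{Re}p,\operatorname{Im}p)$. The approximation is in $C^r$, uniformly in $s$, and as close as we wish. Powers of linear forms span the polynomials, so

$$g_j(\xi,p)=\sum_lP_{jl}\big(q_{jl}(\xi,p)\big),$$

with one-variable polynomials $P_{jl}$ and real linear forms $q_{jl}$.

**Step 2: pair interactions.** Let $\mathcal V$ be the linear space of vector fields on $\mathbb R^n$ of the form

$$\dot x_j=\sum_{0\le l\le n,\ l\neq j}\Gamma_{jl}(x_j-x_l),\qquad x_0:=0,$$

with smooth $\Gamma_{jl}$. It contains all linear fields, since $x_l=(x_j-x_0)-(x_j-x_l)$.

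Use the coordinates $x=(x_1,x_2,\xi,z)$, with one coordinate $z_{jl}$ for each term $P_{jl}$. Add a zero term if necessary to make $n$ even. Choose a generic $\vartheta^*$, and put

$$\zeta_j=(-1)^je^{i\vartheta_j^*},\qquad L_jp=\operatorname{Re}\Big(p\,(\zeta_j-\zeta_0)\sum_l\bar\zeta_l\Big).$$

The points $\zeta_0,\zeta_1,\zeta_2$ are distinct points of a circle, so they are not collinear. Hence $(L_1,L_2):\mathbb C\to\mathbb R^2$ is invertible. Put $\tilde p=(L_1,L_2)^{-1}(x_1,x_2)$. For large $A$, consider

$$
\begin{aligned}
\dot{\tilde p}&=A(p-\tilde p),\\
\dot\xi_j&=\textstyle\sum_lP_{jl}(\xi_j-z_{jl})+AL_{\xi_j}(p-\tilde p),\\
\dot z_{jl}&=A\big(\xi_j-z_{jl}-q_{jl}(\xi,\tilde p)\big)+AL_{z_{jl}}(p-\tilde p).
\end{aligned} \tag{3}
$$

Here $L_{\xi_j}$ and $L_{z_{jl}}$ are the components of $L=(L_1,\dots,L_n)$ belonging to those coordinates. System (3) has the form $\dot x=\Gamma(x)+ALp$, with $\Gamma\in\mathcal V$ independent of $p$.

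The subspace $\tilde p=p$ is invariant and attracts at rate $A$. On it, the variables $y_{jl}=\xi_j-z_{jl}-q_{jl}(\xi,p)$ satisfy $\dot y=-Ay+O(1)$. Cut off in $\xi$, rescale $y$ by $A^{-1/2}$, and use the time $At$. Lemma 3 gives an attracting graph $y=O(A^{-1/2})$ in $C^r$. On this graph, $\dot\xi=g(\xi,p)+O(A^{-1/2})$.

By persistence, for large $A$ system (3) has a normally attracting copy of $M$. In the coordinate $\pi_M\xi$, its vector field is as close to $f_s$ as we wish. Fix such an $A$.

**Step 3: one coupling function.** For small $\nu>0$, write $\vartheta_j-\vartheta_0=\vartheta_j^*-\vartheta_0^*+\nu x_j$. Put $\Gamma_{0l}=0$ and $c=\nu A$. By genericity there is a smooth antiperiodic $V$, vanishing near $0$, with

$$(-1)^{j+l}\,V(\vartheta_j^*-\vartheta_l^*+\nu t)=\nu\,\Gamma_{jl}(t)\qquad(j\ne l)$$

for $t$ in any prescribed bounded interval. On a prescribed bounded set of $x$, system (2) becomes

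$$\dot\vartheta_0=O(\nu),\qquad\dot x=\Gamma(x)+ALp+O(\nu)$$

in $C^r$. For small $\nu$ it realises $f_s$ inside $\mathcal O$, with $\Pi=(-\vartheta_0,\pi_M\xi)$. Finally, approximate $V$ in $C^r$ by an antiperiodic trigonometric polynomial. ∎

## 4. A universal cubic amplitude equation

Let $\Lambda$ be the set of odd integers $k$ with $|k|\le N$. Let $H$ be the space of real functions

$$U_a(\varphi)=\sum_{k\in\Lambda}a_ke^{ik\varphi},\qquad a_{-k}=\bar a_k,$$

with the inner product of $L^2(0,\pi)$. The circle acts by $a_k\mapsto e^{ik\theta}a_k$. Write $(U^3)_k$ for the $k$-th Fourier coefficient of $U^3$.

**Proposition 5.** There are $N$, complex numbers $\mu_k=\bar\mu_{-k}$ and $\beta$, and a pair $(\Pi,\kappa_0)$, such that for every $s$ the field

$$
\mathcal X_p:\qquad\dot a_k=\mu_k(p)\,a_k-(U_a^3)_k,\qquad k\in\Lambda, \tag{4}
$$

with $p=p(s)$ realises $f_s$ via $(\Pi,\kappa_0)$. Here

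$$\mu_1(p)=\overline{\mu_{-1}(p)}=\mu_1+\beta^2p,\qquad \mu_k(p)=\mu_k\quad(k\neq\pm1).$$

The realising manifolds lie in a compact subset of $H\setminus\{0\}$.

*Proof.* Apply Lemma 4, taking $\mathcal O$ to be the product of $\mathbb T$ with a small ball of relative phases. Let $\ell$ be a large integer. Put $N=\ell^2$ and $\eta=\ell^{-P}$, where $P$ is fixed below. With $\mathsf P$ the orthogonal projection onto $H$, consider

$$
\dot U=\mathsf P\big(\ell^{-2}U_{\varphi\varphi}+U-U^3\big)-\eta\int_0^\pi V_p(\varphi-\varphi')\,U_\varphi(\varphi')\,d\varphi' . \tag{5}
$$

The linear part is a Fourier multiplier. Thus (5) has the form (4), with $\beta^2=-i\pi c\eta/2$.

In this proof, $C$ is independent of $\ell$ and $P$, and $O(\ell^{-\infty})$ means smaller than every power of $1/\ell$. Estimates on the explicitly constructed functions also hold for any fixed number of derivatives.

**Approximate equilibria.** Extend the phases by $\vartheta_{j+n+1}=\vartheta_j+\pi$. Define a smooth function equal to

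$$(-1)^j\tanh\big(\ell(\varphi-\vartheta_j)/\sqrt2\big)$$

on a fixed neighbourhood of each $\vartheta_j$, and join these pieces to the constants $\pm1$ by fixed cutoffs centred at the $\vartheta_j$. This function is antiperiodic because $n+1$ is odd. Let $U^\vartheta$ be its image under $\mathsf P$.

The $j$-th derivative of the function is $O(\ell^j)$, and $N=\ell^2$. So the projection changes it by $O(\ell^{-\infty})$. Hence the first term of (5) is $O(\ell^{-\infty})$ at $U^\vartheta$. Its linearisation

$$\mathcal L=\mathsf P\big(\ell^{-2}\partial_\varphi^2+1-3(U^\vartheta)^2\big)$$

is symmetric on $H$. The tangent vectors $t_j=\partial U^\vartheta/\partial\vartheta_j$ satisfy

$$\mathcal Lt_j=O(\ell^{-\infty}),\qquad\langle t_j,t_l\rangle=\tfrac{2\sqrt2}{3}\,\ell\,\delta_{jl}+O(\ell^{-\infty}).$$

**Spectral gap.** For large $\ell$,

$$
\langle\mathcal Lw,w\rangle\le-\|w\|^2\qquad\text{whenever }w\in H,\ w\perp t_0,\dots,t_n. \tag{6}
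$$

To see this, take a partition $\sum\chi_j^2=1$ of $\mathbb R/\pi\mathbb Z$, independent of $\ell$, with $\chi_j=1$ near $\vartheta_j$. The form $\int\ell^{-2}w_\varphi^2+(3(U^\vartheta)^2-1)w^2$ equals the sum of its values on the functions $\chi_jw$, up to $O(\ell^{-2})\|w\|^2$.

After rescaling, and up to $O(\ell^{-\infty})$, each summand is the form of the Pöschl–Teller operator $-\partial_t^2+3\tanh^2(t/\sqrt2)-1$. This operator has spectrum $\{0,\frac32\}\cup[2,\infty)$, and its kernel is spanned by the derivative of the front. Each $\chi_jw$ is orthogonal to that kernel up to $O(\ell^{-\infty})\|w\|$. This proves (6).

**Coordinates.** The gaps between consecutive $\vartheta_j^*$ are distinct. So, if $\mathcal O$ is small, $\vartheta\mapsto U^\vartheta$ embeds a neighbourhood of $\bar{\mathcal O}$, and $\|U^\vartheta-U^{\vartheta'}\|\ge C^{-1}\operatorname{dist}(\vartheta,\vartheta')$. The derivatives of this embedding are $O(\ell^C)$. It therefore has a tubular neighbourhood of radius $\ell^{-C}$.

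Choose an equivariant orthonormal frame $\mathsf F(\vartheta)$ of the normal bundle, by parallel transport along rays in the ball of relative phases. The transport equation is skew-symmetric, with coefficients $O(\ell^C)$. Hence the derivatives of $\mathsf F$ are also $O(\ell^C)$.

Write $U=U^\vartheta+w$, with $w=\eta^{2/3}\mathsf F(\vartheta)y$ and $\|y\|\le1$. Differentiating $\langle t_j,w\rangle=0$ gives

$$\sum_l\big(\langle t_j,t_l\rangle-\langle\partial_{\vartheta_l}t_j,w\rangle\big)\dot\vartheta_l=\langle t_j,\dot U\rangle .$$

As $\ell\to\infty$, on a half period,

$$t_j\to-2(-1)^j\delta_{\vartheta_j},\qquad U^\vartheta_\varphi\to2\sum_l(-1)^l\delta_{\vartheta_l}$$

as distributions, together with their $\vartheta$-derivatives. Therefore (5) becomes

$$
\dot\vartheta_j=\kappa_0\Big(\sum_l(-1)^{j+l}V_p(\vartheta_j-\vartheta_l)+o(1)\Big)+O(\ell^C\eta^{4/3}),\qquad\kappa_0=\frac{3\sqrt2\,\eta}{\ell}, \tag{7}
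$$

$$\dot y=\mathsf F^*\mathcal L\mathsf F\,y+O(\ell^C\eta^{1/3}).$$

The $o(1)$ term does not depend on $y$. By equivariance, the right-hand sides depend on $\vartheta$ only through the relative phases.

**Slow manifold.** Extend the equations to all relative phases in $\mathbb R^n$, by composing with a fixed smooth map into the coordinate ball that is the identity on the ball defining $\mathcal O$. Stretch the relative phases by a fixed power of $\ell$, so that the derivatives of $\mathsf F^*\mathcal L\mathsf F$ become $o(1)$.

For large $P$, inequality (6) shows that $\|y\|\le1$ is positively invariant and that the time-one map satisfies Lemma 3, with $\lambda=1/2$. In the original coordinates we obtain a locally invariant equivariant graph $y=h(\vartheta)$, with $\|h\|_{C^r}\le\ell^C$.

Fix $P$ so large that the last term of (7), restricted to this graph, is $o(\kappa_0)$ in $C^r$. The reduced field divided by $\kappa_0$ then converges to (2) in $C^r$. The graph attracts at a rate bounded below, while $\kappa_0\to0$. Lemma 4 and persistence complete the proof. ∎

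## 5. The kernel and its spectrum

### 5.1 Notation

Rescaling $J$ and $u$ by constants, we may assume that the measure $dy$ on $\Omega$ has total mass one and that

$$S(u)=u-u^3+O(u^4).$$

Write $(q_1,q_2)=\int q_1q_2$, without complex conjugation, and put $\bar\tau=\iint\tau>0$.

From now on $\omega\to\infty$. **All constants and all $o(1)$ terms are uniform in $d\ge d_0$.** Put

$$\gamma=\frac m{m+4},\qquad\varepsilon=\omega^{-(3+\gamma)/2}.$$

Since $\gamma<1$,

$$
\omega^{-2}=o(\varepsilon),\qquad \varepsilon_1:=\varepsilon\,\omega^{1+\gamma}\log\omega\to0 . \tag{8}
$$

Let $B=d\Delta-\alpha$. The Neumann heat semigroup is a strongly continuous contraction semigroup on $Y$, compact for $t>0$. It maps $L^2$ to $Y$ with norm at most $Ct^{-m/4}$ for $t\le1$ [19, 20].

If $(z-B)q=g\in Y$ and $\operatorname{Re}z\ge-\alpha$, then $q=e^{t(B-z)}q+\int_0^te^{t'(B-z)}g\,dt'$. Optimising over $t\le 1$ gives

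$$
\|q\|_2\le A_1,\quad\|g\|_\infty\le A_2,\quad A_1\le A_2\quad\Longrightarrow\quad\|q\|_\infty\le CA_1^{1-\gamma}A_2^{\gamma}. \tag{9}
$$

We also use an integration by parts. Let $G\in C^1([0,R])$ with $G(0)=0$, and put $\mathbf e=(y-x)/|y-x|$. The field $y\mapsto G(|x-y|)\mathbf e$ is Lipschitz. By Euler's identity for the norm, its divergence is $G'+(m-1)G/|x-y|$. Hence, with surface measure normalised like $dy$,

$$
\int_\Omega G'(|x-y|)\,q\,dy=\int_{\partial\Omega}G\,q\;\mathbf e\cdot \mathbf n-\int_\Omega G\Big(\mathbf e\cdot\nabla q+\frac{(m-1)q}{|x-y|}\Big)dy. \tag{10}
$$

By the trace theorem and Young's inequality, the operator on the left maps $H^1$ to $L^2$ with norm at most $C\|G\|_\infty$. It maps the constant $1$ to a function bounded by $C\|G\|_\infty$.

### 5.2 Encoding the diffusion coefficient

We choose a real function $b(\rho)$ and a scale $d_*$. Put

$$w(x)=\int b(|x-y|)\,dy,\qquad p(s)=\big(w,\,(1+i\tfrac d\omega\Delta)^{-1}w\big),\qquad s=d/d_* .$$

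*General domain.* Let $b(\rho)=\rho^2-\iint|x-y|^2$ and $d_*=\omega$. Then $w$ has mean zero. It is strictly convex, so it is nonzero. Let $\mathsf m$ be its spectral measure for $-\Delta$, which is carried by $(0,\infty)$. Then $p(s)=\int(1-ist)^{-1}d\mathsf m(t)$. The real part of $p$ is strictly decreasing, and $p(\infty)=0$.

*The interval $(-1,1)$.* Restrict to $\sqrt\omega\in\pi\mathbb N$. Let $b(\rho)=\sqrt\omega\sin(\sqrt\omega\rho)-1$ and $d_*=1$. Then $w=\pm\cos(\sqrt\omega\,x)$, and $p(s)=\frac1{2(1-is)}$.

In both cases $p$ is continuous and injective on $[0,\infty]$, and is independent of $\omega$. In both cases we also have

$$
\int w=0,\qquad\|w\|_\infty\le C,\qquad\|b\|_\infty\le C\sqrt\omega,\qquad\Big|\int_0^\rho b(t)e^{-\zeta t}dt\Big|\le\frac{C\sqrt\omega}{|\zeta|}. \tag{11}
$$

The last bound holds for $\operatorname{Re}\zeta\ge-1$ and $|\zeta|\ge2\sqrt\omega$.

Apply Proposition 5 to this curve $p$. This fixes $\Lambda$, $\mu_k$ and $\beta$, independently of $\omega$. Put $\beta_1=\beta$, $\beta_{-1}=\bar\beta$, and $\beta_k=0$ otherwise.

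### 5.3 The kernel

Define

$$
J(\rho)=\sum_{k\in\Lambda}ik\omega\,A_k(\rho)\,e^{ik\omega(\tau_0+\rho)}+c_0\,\omega e^{-\omega\rho}, \tag{12}
$$

where

$$A_k=c_k+\sqrt\varepsilon\,\beta_kb,\qquad c_0=\sum_{k\in\Lambda}c_ke^{ik\omega\tau_0}.$$

The bounded constants $c_k$ are chosen in (15). The oscillation in the $k$-th term cancels the phase lag of the delay at frequency $k\omega$. The last term removes a contribution from $\rho=0$ at low frequencies.

For $\psi\in X$, put $(K\psi)(x)=\int J(|x-y|)\,\psi(-\tau(x,y),y)\,dy$. Let $K^z$ be the operator with kernel $J(|x-y|)e^{-z\tau(x,y)}$. The characteristic operator of the resting state is

$$D(z)=z-B-K^z .$$

It is symmetric for the bilinear form $(\cdot,\cdot)$.

Let $\operatorname{Re}z\ge-1$. By (8) and (11), $\sqrt\varepsilon\,\|b\|_\infty\to0$. Thus $\|K\|_{X\to Y}+\|K^z\|_{L^2\to Y}\le C\omega$.

Write $z=ik\omega+\zeta$, with $k\in\Lambda$ chosen to minimise $|\zeta|$. Let $T_k(\zeta)$ be the operator with kernel $A_k(|x-y|)e^{-\zeta\tau}$. Applying (10) and (11) to each term of (12) gives

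$$
K^z=ik\omega\,T_k(\zeta)+K',\qquad\|K'\|_{H^1\to L^2}+\|K'1\|_\infty\le C, \tag{13}
$$

$$
\|K^z\|_{H^1\to L^2}\le C\big(1+\omega/|\zeta|\big)\qquad\text{if }|\zeta|\ge2\sqrt\omega. \tag{14}
$$

Choose the $c_k$ so that

$$
(K^{ik\omega}1,1)=ik\omega(1+\varepsilon\mu_k)+\alpha,\qquad k\in\Lambda. \tag{15}
$$

By (13) and $\int w=0$, the left side is $ik\omega c_k$ plus an affine function of $(c_l)_{l\in\Lambda}$ with bounded coefficients. So (15) has a unique solution, and $c_k=1+O(1/\omega)$. Uniqueness gives $c_{-k}=\bar c_k$. Hence $J$ is real and independent of $d$, and $A_k\to1$ uniformly.

### 5.4 The spectrum

**Lemma 6.** For every $\varrho>0$ there is $\sigma>0$ such that, for large $\omega$,

$$|(D(z)q,\bar q)|\ge\sigma\mathcal E,\qquad\mathcal E:=(1+|z|)\|q\|_2^2+d\|\nabla q\|_2^2,$$

whenever $q\in H^1$, $\operatorname{Re}z\ge-\sigma$ and $|\zeta|\ge\varrho$.

*Proof.* Otherwise there is a sequence of $(\omega,d,z,q)$ with

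$$\omega\to\infty,\quad \liminf\operatorname{Re}z\ge0,\quad|\zeta|\ge\varrho,\quad\|q\|_2=1,\quad(D(z)q,\bar q)=o(\mathcal E).$$

We pass to subsequences freely. Since $|z+\alpha+d\|\nabla q\|_2^2|\ge\mathcal E/C$, we have

$$
\mathcal E\le C\,|(K^zq,\bar q)|. \tag{16}
$$

In particular $\mathcal E=O(\omega)$. Because $d\ge d_0$, also $\|q\|_{H^1}\le C\sqrt{\mathcal E}$. So (14) and (16) give

$$
\sqrt{\mathcal E}\le C(1+\omega/|\zeta|)\qquad\text{if }|\zeta|\ge2\sqrt\omega. \tag{17}
$$

*Case 1: $|\zeta|\ge\omega/2$.* Then $\mathcal E$ is bounded. So $z$ is bounded, and $q$ converges in $L^2$ to some $q_\infty\in H^1$. By (14) and symmetry,

$$(K^zq,\bar q)=(K^zq_\infty,\bar q_\infty)+o(1).$$

By the choice of $c_0$, the primitive of $J(\rho)e^{-z(\tau_0+\rho)}$ that vanishes at $0$ is

$$G(\rho)=e^{-z(\tau_0+\rho)}\Big(\sum_{l\in\Lambda}c_le^{il\omega(\tau_0+\rho)}-c_0e^{-\omega\rho}\Big)+o(1),$$

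uniformly in $\rho$. This tends to zero weak-$*$ in $L^\infty(0,R)$.

For each $y$, the distribution of $|x-y|$ under $dx$ is absolutely continuous. So (10) expresses $(K^zq_\infty,\bar q_\infty)$ as the integral of $G$ against a fixed function in $L^1(0,R)$. It therefore tends to zero. This contradicts (16), since $\mathcal E\ge1$.

*Case 2: $|\zeta|<\omega/2$.* Then $\mathcal E\ge\omega/2$, so (17) gives $\zeta=O(\sqrt\omega)$. Also $(K'q,\bar q)=O(\sqrt\omega)$. Take the imaginary part of $(D(z)q,\bar q)=o(\omega)$ and divide by $k\omega$. This gives $\operatorname{Re}(T_k(\zeta)q,\bar q)\to1$.

The Hermitian part of the operator with kernel $e^{-\zeta\tau}$ has kernel $\operatorname{Re}e^{-\zeta\tau}$. Bounding its norm by the Hilbert–Schmidt norm, we obtain

$$\liminf\iint e^{-2\tau\operatorname{Re}\zeta}\cos^2(\tau\operatorname{Im}\zeta)\,dx\,dy\ge1 .$$

The distribution of $\tau$ is an absolutely continuous probability measure on $[0,\infty)$. So the inequality first forces $\operatorname{Re}\zeta\to0$. If $|\operatorname{Im}\zeta|\to\infty$, the integral tends to $1/2$. If $\operatorname{Im}\zeta$ has a nonzero finite limit, the integral has a limit less than $1$. Hence $\zeta\to0$, which contradicts $|\zeta|\ge\varrho$. ∎

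**Lemma 7.** There is $\sigma\in(0,\alpha/2)$ such that the following holds for large $\omega$. In $\operatorname{Re}z\ge-\sigma$, the only singularities of $D(z)^{-1}$ are simple poles

$$\lambda_k=ik\omega+\frac\varepsilon{\bar\tau}\big(\mu_k(p)+o(1)\big),\qquad k\in\Lambda,\quad p=p(d/d_*).$$

The residue at $\lambda_k$ is $q_k(q_k,\cdot)/n_k$, where

$$\|q_k-1\|_\infty\to0,\qquad n_k=ik\omega\bar\tau\,(1+o(1)).$$

On the line $\operatorname{Re}z=-\sigma$, and for large $|z|$ to its right,

$$
\|D(z)^{-1}K^z\|_{L^2\to Y}\le C\omega^\gamma\min(1,\omega/|z|)^{1-\gamma}. \tag{18}
$$

*Proof.* Let $z=ik\omega+\zeta$ with $|\zeta|\le\varrho$, where $\varrho$ is a small constant. By (13),

$$\frac{D(z)}{ik\omega}=1+\frac{id}{k\omega}\Delta-T_k(\zeta)+E,\qquad\|E\|_{H^1\to L^2}\le C/\omega .$$

Split $L^2$ into constants and functions of mean zero, and let $Q$ be the projection onto the latter.

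*The mean-zero block.* The operator $Z_0=(1+\frac{id}{k\omega}\Delta)^{-1}$ has norm at most $1$ on $L^2$, and at most $C\sqrt\omega$ from $L^2$ to $H^1$. Also $QT_k(\zeta)Q=O(|\zeta|)+o(1)$. By a Neumann series, the mean-zero block has an inverse $Z=Z_0+O(|\zeta|)+o(1)$ on $L^2$.

*The other blocks.* The off-diagonal blocks are $-v$ and $-(v,\cdot)$, where

$$v=\frac{QK^z1}{ik\omega}=\sqrt\varepsilon\,\beta_kw+O(|\zeta|+1/\omega)\quad\text{in }Y .$$

The scalar block $\chi(\zeta)=(D(z)1,1)/(ik\omega)$ converges to $1-\iint e^{-\zeta\tau}$, uniformly on $|\zeta|\le1$. By (15), $\chi(0)=-\varepsilon\mu_k$.

*The Schur complement.* By the definition of $p$, we have $\mu_k+\beta_k^2(w,Z_0w)=\mu_k(p)$. Using Cauchy's estimates for $\chi$, and $1/\omega=o(\sqrt\varepsilon)$, we get

$$\Sigma(\zeta):=\chi-(v,Zv)=\bar\tau\zeta-\varepsilon\mu_k(p)+O(|\zeta|^2)+o(|\zeta|+\varepsilon).$$

Fix $\varrho$ small. By Rouché's theorem, $\Sigma$ has exactly one zero $\zeta_k$ in the disc. It satisfies $\zeta_k=\varepsilon(\mu_k(p)+o(1))/\bar\tau$ and $\Sigma'(\zeta_k)\to\bar\tau$. Block inversion gives

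$$
ik\omega\,D(z)^{-1}=ZQ+\frac{(1+Zv)\,(1+Zv,\cdot)}{\Sigma(\zeta)} . \tag{19}
$$

This yields the pole and its residue, with $q_k=1+Zv$ evaluated at $\zeta_k$.

We have $\|q_k-1\|_2=O(\sqrt\varepsilon)$. Moreover,

$$(\lambda_k-B)(q_k-1)=K^{\lambda_k}(q_k-1)-D(\lambda_k)1=O(\omega\sqrt\varepsilon)\quad\text{in }Y.$$

So (9) and (8) give $\|q_k-1\|_\infty\le C\omega^\gamma\sqrt\varepsilon\to0$.

*The rest of the half-plane.* Take $\sigma<\min(\varrho,\alpha/2)$ from Lemma 6. By the Lax–Milgram theorem, $D(z)$ is invertible outside the discs. Its inverse has norm at most $C/(1+|z|)$ on $L^2$, and at most $C$ from $(H^1)^*$ to $H^1$. By (19), the $L^2$ bound also holds where the line $\operatorname{Re}z=-\sigma$ meets the discs.

It follows that, on the set in the statement,

$$\|D(z)^{-1}K^z\|_{L^2\to L^2}\le C\min(1,\omega/|z|).$$

For $|z|\ge\omega/2$, this uses $\|K^z\|\le C\omega$. For $|z|<\omega/2$, it uses the transpose of (14), which bounds $K^z$ from $L^2$ to $(H^1)^*$.

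Finally, $q=D(z)^{-1}K^zg$ satisfies $(z-B)q=K^z(g+q)$. The right side is bounded in $Y$ by $C\omega\|g\|_2$. Now (9) gives (18). ∎

### 5.5 Splitting the linear equation

Let $\mathcal T(t)$ be the semigroup on $X$ defined by $\dot v=Bv+Kv_t$. It is eventually compact [21]. The resolvent of its generator is expressed through $D(z)^{-1}$ by the formula in [1, §2.5].

By Lemma 7, the spectrum in $\operatorname{Re}z\ge-\sigma$ consists of the simple eigenvalues $\lambda_k$. Their eigenvectors are

$$
e_k(t,x)=e^{\lambda_kt}q_k(x)=e^{ik\omega t}+o(1)\quad\text{in }X. \tag{20}
$$

On the complementary spectral subspace $X_-$, use the equivalent norm

$$\|\psi\|_*=\sup_{t\ge0}e^{\sigma t}\|\mathcal T(t)\psi\| .$$

Then $\|\psi\|\le\|\psi\|_*$ and $\|\mathcal T(t)\|_*\le e^{-\sigma t}$. We will not need a uniform bound of $\|\cdot\|_*$ by $\|\cdot\|$.

**Lemma 8.** Let $\dot v=Bv+Kv_t+g(t)$. Write $v_t=\sum_ka_k(t)e_k+\psi(t)$, with $\psi(t)\in X_-$. Then

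$$\dot a_k=\lambda_ka_k+(q_k,g)/n_k,$$

and $\psi(t)-\mathcal T(t)\psi(0)$ is a linear function of $g$ satisfying

$$\|\psi(t)-\mathcal T(t)\psi(0)\|_*\le C\omega^\gamma\log\omega\int_0^te^{-\sigma(t-t')}\|g(t')\|_\infty\,dt' .$$

*Proof.* By linearity we may assume $v_0=0$. Then $v(t)=\int_0^tF(t-t')g(t')\,dt'$, where $F$ vanishes for negative times and has Laplace transform $D(z)^{-1}$. We have

$$D(z)^{-1}=(z-B)^{-1}+D(z)^{-1}K^z(z-B)^{-1}.$$

The first term is the transform of $e^{tB}$. For the second, use (18) and $\|(z-B)^{-1}\|_{L^2\to L^2}\le C/(1+|z|)$. They show that its norm on $Y$ is integrable along $\operatorname{Re}z=-\sigma$, with integral $O(\omega^\gamma\log\omega)$. Shifting the inversion contour to this line gives

$$F(t)=\sum_ke^{\lambda_kt}\,q_k(q_k,\cdot)/n_k+F_-(t),\qquad\|F_-(t)\|_{Y\to Y}\le C\omega^\gamma(\log\omega)\,e^{-\sigma t}.$$

The same bound holds for $-\tau_0-R\le t<0$, where $F=0$.

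The finite sum contributes $\sum a_k(t)e_k$ to $v_t$, with $a_k$ as stated. The remainder is $\int_0^tF_-(t-t'+\cdot)g(t')\,dt'$. Setting $g=0$ after time $t$ shows that its image under $\mathcal T(t'')$ is $\int_0^tF_-(t''+t-t'+\cdot)g(t')\,dt'$. This is $O(e^{-\sigma t''})$. So the remainder lies in $X_-$ and satisfies the stated bound. ∎

## 6. Proof of Theorem 1

Let $\mathcal J$ be the set of kernels $J+J_1$, with $J$ given by (12) and $\|J_1\|_\infty<1/\omega$. By the Weierstrass theorem, it contains finite sums $\sum_{j\ge1}\eta_je^{-j\rho}$. Let $K_1$ be defined like $K$, with $J_1$ in place of $J$.

**Step 1: scaling and cutoff.** Put $u=\sqrt\varepsilon\,v$. Then

$$S(\sqrt\varepsilon v)/\sqrt\varepsilon=v+\varepsilon S_\varepsilon(v),$$

where $S_\varepsilon(v)\to-v^3$ with all derivatives on bounded sets.

Fix a ball in $H$ whose interior contains all the manifolds of Proposition 5. Let $\chi_0$ be a smooth compactly supported function on $\mathbb R$, equal to $1$ near all values of the functions $U_a$ in this ball. Where the cutoff is inactive, (1) coincides with

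$$
\dot v=Bv+Kv_t+g(v_t),\qquad g(\psi)=\varepsilon K\big[\chi_0(\psi)S_\varepsilon(\psi)\big]+K_1\big[\chi_0(\psi)(\psi+\varepsilon S_\varepsilon(\psi))\big]. \tag{21}
$$

The functions in brackets act pointwise. So $g:X\to Y$ is smooth, and $\|g\|_{C^{r+1}}\le C\varepsilon\omega$ by (8).

**Step 2: a centre manifold, uniformly in $d$.** Write

$$v_t=\sum_ka_ke_k+\sqrt{\varepsilon_1}\,y,\qquad y\in X_- .$$

By Lemma 8, the nonlinear term in the equation for $a$ is $O(\varepsilon)$ in $C^{r+1}$. The nonlinear term in the integral equation for $y$ is $O(\sqrt{\varepsilon_1})$ in $C^{r+1}$. In particular,

$$\|y(t)\|_*\le e^{-\sigma t}\|y(0)\|_*+C\sqrt{\varepsilon_1}\,(1-e^{-\sigma t}),$$

so the set $\|y\|_*\le1$ is positively invariant.

By the contraction principle on $0\le t\le1$, the time-one map differs by $o(1)$ in $C^{r+1}$ from

$$(a,y)\mapsto\big((e^{\lambda_k}a_k)_k,\ \mathcal T(1)y\big).$$

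Also $e^{\lambda_k}-e^{ik\omega}\to0$. Lemma 3 therefore gives an attracting invariant graph $y=h(a)$, with $\|h\|_{C^r}\le C$. By (20), on this graph

$$
v_t=U_a(\omega\,\cdot)+o(1)\quad\text{in }X. \tag{22}
$$

The error is small in $C^r$ as a function of $a$ in the fixed ball.

**Step 3: the reduced equation.** The functionals $\psi\mapsto(q_k,K\psi)/n_k$ are uniformly bounded on $X$. They differ by $o(1)$ in norm from $\psi\mapsto(1,K\psi)/(ik\omega\bar\tau)$.

For an odd integer $l$, we have $(1,Ke^{il\omega\cdot})=(K^{il\omega}1,1)$. For $l\in\Lambda$, this equals $il\omega(1+o(1))$ by (15). For $l\notin\Lambda$, it is $O(1)$ by (14). The contribution of $K_1$ to $\dot a_k$ is $O(\omega^{-2})=o(\varepsilon)$.

Using (22) and Lemma 7, we obtain, in $C^r$,

$$\dot a_k=ik\omega a_k+\frac\varepsilon{\bar\tau}\Big(\mu_k(p)a_k-\sum_{l\in\Lambda}\frac lk\,(U_a^3)_l+o(1)\Big).$$

The circle action multiplies $(U_a^3)_l$ by $e^{il\theta}$. So the near-identity substitution

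$$\tilde a_k=a_k+\frac\varepsilon{\bar\tau}\sum_{l\in\Lambda,\ l\ne k}\frac{l\,(U_a^3)_l}{ik(l-k)\omega}$$

removes the terms with $l\neq k$. With $\mathcal R$ the generator of the circle action, the result is

$$
\dot{\tilde a}=\omega\mathcal R\tilde a+\frac\varepsilon{\bar\tau}\big(\mathcal X_p(\tilde a)+o(1)\big)\quad\text{in }C^r,\qquad p=p(d/d_*). \tag{23}
$$

**Step 4: the invariant manifold.** Choose $t_*\in(2\pi/\omega)\mathbb N$ with $\varepsilon t_*/\bar\tau\to1$. Pass to the frame rotating with $e^{\omega t\mathcal R}$. This removes the first term of (23), leaves $\mathcal X_p$ unchanged, and preserves the size of the error. At time $t_*$ the two frames coincide. Hence the time-$t_*$ map of (23) is $o(1)$-close in $C^r$ to the time-one map of $\mathcal X_p$, near the manifold of Proposition 5.

By persistence, that manifold continues to a $C^r$-close attracting manifold $\mathcal N'$. It is invariant under the flow of (23), which commutes with its own time-$t_*$ map. Since $[0,\infty]$ is compact, one large $\omega$ works for all $d\ge d_0$.

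The map $\Pi$ restricts to a diffeomorphism $\mathcal N'\to\mathbb T\times M$. By equivariance, its derivative sends $\omega\mathcal R\tilde a$ exactly to $\omega\partial_\theta$. Put $\kappa=\kappa_0\varepsilon/\bar\tau$. By Proposition 5, the image of the remaining term of (23), divided by $\kappa$, is within $\delta$ of $(0,f_{d/d_*})$ in $C^r$ for large $\omega$.

Lift $\mathcal N'$ to the graph of $h$ and multiply by $\sqrt\varepsilon$. Call the result $\mathcal N_d$. By (22), the cutoff is inactive near it, so it is invariant for (1). This proves (b).

Statement (c) follows from (22). Indeed, $U_a(\omega\,\cdot)$ does not depend on $x$, and its norm is bounded above and away from zero.

**Step 5: attraction.** Sample a nearby solution at multiples of a large fixed time. At the $j$-th sample, let $s_j=\|y-h(a)\|_*$, and let $s_j'$ be the distance from $\tilde a$ to $\mathcal N'$. Lemma 3, the attraction of $\mathcal N'$ and Gronwall's inequality give

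$$s_{j+1}\le\tfrac12s_j,\qquad s'_{j+1}\le\tfrac12s_j'+C's_j,$$

as long as both quantities are small. Here $C'$ may depend on $\omega$ and $d$. So if they are small enough initially, they stay small and decay exponentially. This proves (a). ∎

## 7. Proof of Corollary 2

Let $\mathsf A$ be the automorphism of $\mathbb T^{2n}$ given by $n$ copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $M$ be its mapping torus.

On the chaotic intervals, let $f_s$ be the suspension field. On the periodic intervals, let $f_s$ be the negative gradient of a Morse function with at least $n$ local minima. Interpolate linearly in between, and apply Theorem 1 with $r=1$ and small $\delta$.

As in Step 4, a suitable time map of the flow on $\mathcal N_d$ is $O(\delta)$-close in $C^1$ to the product of the identity on $\mathbb T$ with the time-one map of $f_s$.

*Periodic intervals.* The chain recurrent set of the product map consists of the circles $\mathbb T\times\{\xi_0\}$, where $\xi_0$ is a critical point. These circles are normally hyperbolic. They persist as locally maximal invariant circles [18], which are periodic orbits because $\dot\theta>0$. The chain recurrent set is upper semicontinuous, so every orbit converges to one of them. The circles over local minima attract exponentially in $\mathcal N_d$, and hence in $X$ by the argument of Step 5.

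*Chaotic intervals.* The product map has a strictly invariant, uniformly expanded cone field around its $n$-dimensional unstable bundle. This property is $C^1$-open, which gives the expanding directions.

The fibre $\mathbb T\times\mathbb T^{2n}$ is a global cross-section of the flow. Linear interpolation of the vector fields shows that the return map is homotopic to $\mathrm{id}\times\mathsf A$. Manning's theorem [22] bounds topological entropy below by the logarithm of the spectral radius on first homology. So the return map, and therefore the flow, has positive entropy. ∎
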